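\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\intw}{\int_{\rm w}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Nonlinear Wannier-Stark resonances at arbitrary interaction strength:\\
continuation, stability and counting at exceptional points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the resonance states of a Bose-Einstein condensate in a tilted
optical lattice, described by the Gross-Pitaevskii equation with a complex
absorbing potential. We introduce a continuation method and prove that, with
probability one, it leads from every linear resonance, ground or excited, to an
exact nonlinear resonance at any prescribed interaction strength, even through
turning points and degeneracies. The states obey an index sum rule, and those of
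negative index are dynamically unstable. Near an exceptional point of order $n$
that satisfies one explicit nondegeneracy condition, a weak interaction produces
at most $3n-2$ states, and this number is attained. Within the two-mode
approximation we also give the onset of bistable resonant tunneling in closed form.
\end{abstract}

\maketitle

\section{Introduction}

A static force turns the Bloch bands of a lattice into ladders of metastable
levels, the Wannier-Stark (WS) resonances \cite{Gluc02}. Ultracold atoms have
made their dynamics directly observable \cite{Daha96,Ande98}. When levels in
different wells are tuned into resonance, the escape rate rises sharply. This
resonantly enhanced tunneling (RET) has been measured with Bose-Einstein
condensates, and it is very sensitive to the interaction between the atoms
\cite{Sias07,Zene08}.

In the mean-field description one looks for solutions of the Gross-Pitaevskii
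equation (GPE)
\be
 -\tfrac12\psi''+\big(V(x)+Fx+g|\psi|^2\big)\psi=E\psi
 \label{gpe}
\ee
with a complex eigenvalue $E=\mu-i\Gamma/2$. Here $V$ is periodic, $F>0$ and
$\hbar=m=1$. Such states have been computed by complex scaling
\cite{Mois05,Schl06,Wimb06,Witt07} and with complex absorbing potentials (CAPs)
\cite{Mois04,Schl06}. Rapedius {\it et al.}~\cite{Rape10} combined a CAP with
grid relaxation and a stepwise increase of $g$. They reached excited states, found
bistable RET peaks, and observed that the interaction changes the level crossing
at an exceptional point. The convergence of these methods is empirical, and the
middle branch of a bistable peak remained hard to compute.

On the analytical side, nonlinear states are known to bifurcate locally from simple
eigenvalues of non-selfadjoint operators \cite{Dohn16}. The nonlinear two-level
model has up to four states near its exceptional point \cite{Witt07}. Kwong
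{\it et al.}~\cite{Kwon25} showed that the underlying geometry is an elliptic
umbilic for a large class of $2\times2$ matrices. They left stability and
exceptional points of higher order open.

In this article we prove three results for the full GPE with a CAP. First, a
modified continuation method reaches every interaction strength from every linear
resonance. Second, each nondegenerate state carries an index $\pm1$, and index
$-1$ implies instability. Third, a weak interaction splits an $n$-fold degeneracy
into at most $3n-2$ states, and this bound is sharp. The first result uses
probability-one homotopies \cite{Chow78} and the orientation argument familiar
from bifurcation theory with a complex parameter \cite{Ize76}. What is specific to
the GPE are the bounds that keep the paths from escaping. The third result rests on
a link to the counting of zeros of harmonic polynomials \cite{Khav03,Geye08}.
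All results are analytical, and no numerical calculations are reported.

\section{Computational method}

As in Ref.~\cite{Rape10}, we work on an interval $[x_-,x_+]$ of length $L$ and solve
\be
 (H+g|\psi|^2)\psi=E\psi,\quad \psi(x_\pm)=0,\quad \intw|\psi|^2=1,
 \label{bvp}
\ee
where
\be
 H=-\frac12\frac{d^2}{dx^2}+U-iW,\qquad U=V+Fx .
\ee
The functions $U$ and $W$ are real and continuously differentiable, and the CAP
satisfies $W\ge0$, $W\not\equiv0$. The symbol $\intw$ denotes the integral over a
window $[x_\ell,x_r]$, and $\langle a,b\rangle=\intw\bar ab$. Unmarked integrals run
over the whole interval. For $g\ge0$ the window is arbitrary. For $g<0$ we take it
to be the whole interval, since a soliton could otherwise form outside it. States
that differ by a constant phase are identified.

The finite interval is part of the definition of the problem. We show in
Appendix~\ref{app-line} that for $g>0$ and $\Gamma>0$, Eq.~(\ref{gpe}) has no
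nontrivial solution on the whole line that is square integrable at $+\infty$.

We fix the phase by $C=\psi'(x_+)>0$ and set $u=\psi/C$, $s=gC^2$. Then
\be
 (H+s|u|^2)u=Eu,\quad u(x_+)=0,\quad u'(x_+)=1 .
 \label{ivp}
\ee
Let $\Omega$ be the open set of all $(E,s)\in\mathbb C\times\mathbb R$ for which this
initial value problem is solvable down to $x_-$. It contains the plane $s=0$.
The functions
\be
 D(E,s)=u(x_-),\qquad G(E,s)=s\intw|u|^2
\ee
are real analytic on $\Omega$, and the resonance states correspond one to one to
the solutions of $D=0$, $G=g$. The linear resonances are the zeros of the entire
function $D(E,0)$. We call a state nondegenerate if
\be
 J=\det\frac{\partial(\re D,\im D,G)}{\partial(\re E,\im E,s)}
\ee
does not vanish, and we call the sign of $J$ its index. For $g=0$ one has
$J=|\partial_ED|^2\intw|u|^2\ge0$.

A stepwise increase of $g$ is only assured to work as long as $J\ne0$. This
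condition fails at turning points, and at an exceptional point it fails from the
start. To reach a target value $g_*\neq0$, we instead choose a small complex number
$\epsilon$ at random and follow the curve
\be
 D_\epsilon(E,s)\equiv D-\epsilon\,(g_*-G)=0
 \label{hom}
\ee
by arc length from $s=0$ until $G=g_*$. Its direction is
\be
 {\bf t}={\rm sgn}(g_*)\;\nabla\re D_\epsilon\times\nabla\im D_\epsilon
 \label{tangent}
\ee
in the coordinates $(\re E,\im E,s)$. The extra term in Eq.~(\ref{hom}) vanishes
at the end point, so it introduces no error. Let
\be
 \mu_M=\frac{\pi^2(M+1/2)^2}{2L^2},\qquad M=1,2,\dots
\ee

\begin{theorem}\label{th1}
Fix $g_*\ne0$ and a sufficiently large $M$. For almost every sufficiently small
$\epsilon$ the following holds.

(a) At $s=0$, Eq.~(\ref{hom}) has $M$ simple roots that tend, as $\epsilon\to0$, to
the linear resonances with $\mu<\mu_M$, counted with multiplicity.

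(b) The curve starting at each of these roots is smooth and does not bifurcate.
After a finite length it ends at a solution of Eq.~(\ref{bvp}) with $g=g_*$ and
$\mu<\mu_M$.

(c) If all solutions with $g=g_*$ and $\mu<\mu_M$ are nondegenerate, the $M$ end
points are distinct and have index $+1$. The numbers $N_\pm$ of such solutions with
index $\pm1$ satisfy
\be
 N_+-N_-=M .
 \label{sum}
\ee
\end{theorem}

{\it Proof.} Let $Z$ be the set of zeros of $D$ with $0\le G/g_*\le1$.
Appendix~\ref{app-bounds} establishes three facts for large $M$:
\begin{itemize}
\item[(i)] no point of $Z$ has $\mu=\mu_M$;
\item[(ii)] the part of $Z$ with $\mu<\mu_M$ is compact;
\item[(iii)] $D(E,0)$ has exactly $M$ zeros with $\mu<\mu_M$.
\end{itemize}
Choose an open neighborhood $\mathcal O$ of this compact set whose closure is compact
and lies in $\Omega\cap\{\mu<\mu_M\}$. On the part of $\partial\mathcal O$ with
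$0\le G/g_*\le1$, the modulus $|D|$ has a positive lower bound. For small $\epsilon$
the set
\[
 \mathcal C=\{(E,s)\in\mathcal O:\ D_\epsilon=0,\ 0\le G/g_*<1\}
\]
therefore stays away from $\partial\mathcal O$. Part (a) follows from Rouch\'e's
theorem, since the zeros of $\partial_ED(E,0)$ are isolated.

By Sard's theorem, almost every $\epsilon$ is a regular value of $D/(g_*-G)$ on the
set $G\ne g_*$. For such $\epsilon$, $\mathcal C$ is a smooth one-dimensional manifold
on which ${\bf t}\ne0$. Its boundary consists of the $M$ roots at $s=0$. There the
$s$ component of ${\bf t}$ equals ${\rm sgn}(g_*)|\partial_ED|^2$, because
$D_\epsilon(E,0)$ is holomorphic in $E$. Thus ${\bf t}$ points into $\mathcal C$ at
every boundary point, and no curve can return to $s=0$.

Each curve is consequently a half-open arc that leaves every compact subset of
$\mathcal C$. A relatively compact semianalytic set of dimension one is a finite
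union of points and arcs of finite length \cite{Bier88}. The curve therefore
converges to a point of $\mathcal O\setminus\mathcal C$. At this point $G=g_*$, and
hence $D=0$. This proves (b).

Row operations on the determinant give
\be
 {\bf t}\cdot\nabla(G/g_*)=J/|g_*| .
\ee
A nondegenerate state is thus an end of exactly one arc of $\mathcal C$. The arc
terminates there if $J>0$ and originates there if $J<0$. Every arc that is not a
closed loop originates at $s=0$ or at a state, and terminates at a state. Counting
origins and terminations gives (c). $\square$

The same proof applies to a strip $\mu_M<\mu<\mu_{M+1}$, which contains exactly one
linear resonance. Hence Eq.~(\ref{bvp}) has infinitely many solutions for every $g$.

Theorem~\ref{th1} assumes nothing about the lattice depth, the field strength or the
separation of the linear levels. It also does not require $D$ to be evaluated by
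shooting. Equation~(\ref{hom}) is simply a boundary condition at $x_-$, which can be
passed to a relaxation solver together with an arc-length condition. Standard
predictor-corrector schemes follow any compact piece of a regular curve when the step
is small enough \cite{Allg90}.

\section{Resonantly enhanced tunneling}

The sum rule (\ref{sum}) shows that additional states appear in pairs of opposite
index. To give the index a dynamical meaning, consider the equation
\be
 i\partial_t\Psi=H\Psi+g\,\frac{|\Psi|^2}{\intw|\Psi|^2}\,\Psi ,
 \label{dyn}
\ee
of which $e^{-iEt}\psi$ is an exact solution. It describes a decaying condensate
whose scattering length is retuned to compensate for the loss of atoms. We write
$\Psi=\alpha(t)e^{-iEt}(\psi+\chi)$ with $\langle\psi,\chi\rangle=0$ and linearize.
A perturbation $\chi\propto e^{\lambda t}$ with real $\lambda$ obeys
\be
 (A_1-i\lambda)\chi=\eta\psi,\quad \chi(x_\pm)=0,\quad\langle\psi,\chi\rangle=0,
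 \label{lin}
\ee
where the complex number $\eta$ is the amplitude of $i\dot\alpha/\alpha$ and
\be
 A_\theta\chi=(H-E)\chi+\theta g\,(2|\psi|^2\chi+\psi^2\bar\chi).
\ee

\begin{theorem}\label{th2}
For every state with $J<0$, Eq.~(\ref{lin}) has a solution $\chi\neq0$ with
$\lambda>0$. The state is thus linearly unstable.
\end{theorem}

{\it Proof.} We use a parity argument of Evans-function type \cite{Pego92}. For
$0\le\theta\le1$, solve $(A_\theta-i\lambda)\chi=\eta\psi$ with $\chi(x_+)=0$ and
$\chi'(x_+)=b$. Let $d(\lambda,\theta)$ be the real $4\times4$ determinant of the
real-linear map
\[
 (\eta,b)\mapsto\big(\chi(x_-),\langle\psi,\chi\rangle\big).
\]
It is continuous, and $d(\lambda,1)=0$ exactly when Eq.~(\ref{lin}) has a nontrivial
solution.

The operator $A_\theta$ differs by a bounded term from the selfadjoint Dirichlet
operator $-\frac12d^2/dx^2$, whose resolvent at $i\lambda$ has norm at most
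$1/\lambda$. If $\chi(x_-)=0$ and $\lambda$ is large, this gives
$\chi=i\eta\psi/\lambda+O(|\eta|/\lambda^2)$ in $L^2$, uniformly in $\theta$. The
condition $\langle\psi,\chi\rangle=0$ then forces $\eta=0$ and $\chi=0$. So
$d\neq0$ for large $\lambda$ and all $\theta$. At $\theta=0$ the map is complex
linear, so that $d\ge0$. It follows that $d(\lambda,1)>0$ for large $\lambda$.

For $\lambda=0$ and $\theta=1$, $\chi$ is the variation of $\psi=Cu$ under
$\delta E=\eta$, $\delta C=b$. The column belonging to $\im b$ comes from
$\chi=i\psi/C$ and equals $(0,0,0,1/C)$. For real $b$ we have
\[
 \chi(x_-)=C\,\delta D,\quad \re\langle\psi,\chi\rangle=\frac{\delta G}{2g},
 \quad \delta s=2gCb .
\]
Therefore $d(0,1)=C^2J<0$, and $d(\lambda,1)$ has a zero at some $\lambda>0$.
$\square$

An RET peak is obtained by following the curve $D=0$, $G=g$ in the space of
$(E,s,F)$. Up to a fixed sign, the $F$ component of its oriented tangent is $J$.
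Ordinary turning points are regular points of this curve, so arc-length continuation
passes through them onto the middle branch of a bistable peak, and the index changes
sign on the way. An outer branch has index $+1$ if it is connected to $g=0$ through
nondegenerate states. The middle branch then has index $-1$, and Theorem~\ref{th2}
proves the instability that was stated without proof in Ref.~\cite{Rape10}.

For the onset of bistability we turn to the usual two-mode approximation
\cite{Witt07}. The remainder of this section is exact for that model, but only
approximate for the GPE. The amplitudes in the two wells obey
\be
 \big(\varepsilon_j-\tfrac i2\Gamma_j+g\Lambda_j|a_j|^2\big)a_j+va_{3-j}=Ea_j,
\ee
with $j=1,2$, real $v$ and $|a_1|^2+|a_2|^2=1$. Here $\Lambda_j$ is the integral of
the squared density of mode $j$. We put
\[
 \kappa=\frac{\Gamma_2-\Gamma_1}{2}>0,\quad \beta=\frac{2|v|}{\kappa},\quad
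 \Lambda=\frac{\Lambda_1+\Lambda_2}{2}.
\]
An RET peak corresponds to $\beta<1$. In terms of the imbalance
$y=|a_1|^2-|a_2|^2$, the decay rate is $\Gamma=\Gamma_1+\kappa(1-y)$ and the
effective detuning is
\be
 \delta=\varepsilon_1-\varepsilon_2+\tfrac g2(\Lambda_1-\Lambda_2)+g\Lambda y .
 \label{shear}
\ee
Eliminating $E$ gives $\delta+i\kappa=v(a_1/a_2-a_2/a_1)$. Eliminating the relative
phase as well, we find
\be
 \delta^2=\kappa^2y^2\Big(\frac{\beta^2}{1-y^2}-1\Big).
\ee
The longer-lived state has $y\ge y_0=\sqrt{1-\beta^2}$, and $y(\delta)$ is an even
function independent of $g$. By Eq.~(\ref{shear}), the nonlinear peak is a sheared
copy of the linear one. It folds over when $|g|\Lambda$ exceeds the minimum of
$|d\delta/dy|$. With $q=1-y^2$,
\be
 \Big(\frac{d\delta}{dy}\Big)^2=\kappa^2\,\frac{(\beta^2-q^2)^2}{q^3(\beta^2-q)} .
\ee
This diverges at both ends of $0<q<\beta^2$ and is stationary only for
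$q^2-4q+3\beta^2=0$. Inserting this root gives
\be
 g_{\rm cr}=\frac{4\kappa}{\sqrt3\,\Lambda}\,\frac{\sqrt{1-q}}{q},\qquad
 q=2-\sqrt{4-3\beta^2}.
 \label{gcr}
\ee

The parameter $\beta$ can be read off from the peak height, since
$\Gamma_{\rm peak}-\Gamma_1=\kappa(1-y_0)$. For a low peak,
\be
 g_{\rm cr}\simeq\frac{8\kappa^2}{3\sqrt3\,\Lambda\,(\Gamma_{\rm peak}-\Gamma_1)} .
\ee
Equation~(\ref{gcr}) complements the threshold
$\Lambda g_{\rm cr}=\kappa\sqrt{\beta^2-1}$ known for $\beta>1$ \cite{Witt07}. It is
an explicit expression for the cusp lines on the side $\beta<1$ of the bifurcation
surface analyzed in Ref.~\cite{Kwon25}. The model keeps the modes fixed, so it does
not capture the change of the peak height with $g$ seen in Ref.~\cite{Rape10}.

\section{Beyond the RET regime}

We now return to the full GPE. In a lattice with several harmonics, linear
resonances can be made to coincide \cite{Witt07,Rape10}. Let $E_0$ be a zero of
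$D(E,0)$ of order $n\ge2$. Since Eq.~(\ref{ivp}) has a unique solution, there is only
one normalized eigenfunction $\psi_0$, and $E_0$ is an exceptional point of order
$n$. We define $\psi_1$ by
\be
 (H-E_0)\psi_1=\psi_0,\quad\psi_1(x_\pm)=0,\quad\langle\psi_0,\psi_1\rangle=0,
\ee
and assume that
\be
 \int\psi_0^3\,\bar\psi_1\,dx\neq0 .
 \label{nondeg}
\ee
This condition involves only the linear problem. To cover all nearby lattices, we
replace $U$ by $U+p$ with a smooth real function $p(x)$.

\begin{theorem}\label{th3}
Under condition (\ref{nondeg}) there is an $r>0$ with the following properties.

(a) If $|g|>0$ and $\max|p|$ are small enough, at most $3n-2$ states have
$|E-E_0|<r$. At most $n-1$ of them have $J\le0$.

(b) Suppose that $W=0$ near $x_+$. For every small $g\neq0$ there is a $p$, tending
to zero with $g$, for which there are exactly $3n-2$ such states. Of these, $n-1$
have index $-1$ and are unstable.
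\end{theorem}

The number $3n-2$ is the bound of Khavinson and \'Swi\c atek for the zeros of
$P(z)-\bar z$, where $P$ is a polynomial of degree $n$ \cite{Khav03}. The GPE does not
reduce exactly to this form. We therefore apply their idea of counting critical
points to a polynomial-like map in the sense of Douady and Hubbard \cite{Doua85}.

{\it Reduction to one equation.} Put $z=E-E_0$. By Appendix~\ref{app-bounds}, all
states with small $z$ have $s=O(g)$. In Eq.~(\ref{ivp}) and its complex conjugate,
treat $\bar u$ and $\bar z$ as independent quantities $\tilde u$ and $\zeta$. Then
$D$ and $G$ are holomorphic in $(z,\zeta,s)$ near the origin, and $G=g$ can be solved
for $s$. The states are the solutions of
\be
 D=f(z)+g\,h(z,\zeta)=0,\qquad \zeta=\bar z,
 \label{red}
\ee
where $f(z)=D(E_0+z,0)$. The functions $f$ and $h$ are holomorphic on a fixed
neighborhood of the origin and depend smoothly on $g$ and $p$.

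Let $u_0=\psi_0/C_0$ be the solution of Eq.~(\ref{ivp}) for $z=s=p=0$. Green's
identity gives
\be
 u_0'(x_-)\,D=2\int(p+su\tilde u-z)\,u_0u\,dx .
 \label{green}
\ee
For $z=g=p=0$, the function $h$ is therefore proportional to
$\int u_0^3\tilde u/\intw u_0\tilde u$. Since $\partial_Eu$ equals $\psi_1/C_0$ up to
a multiple of $u_0$, expansion in $\zeta$ yields
\be
 h(0,\zeta)=\omega\int\psi_0^3\,(\bar\psi_0+\zeta\bar\psi_1)\,dx+O(\zeta^2)
 \label{hexp}
\ee
with $\omega=2/[C_0^2u_0'(x_-)]$. Condition (\ref{nondeg}) thus says that
$c_0=\partial_\zeta h(0,0)\ne0$.

{\it Construction of the map.} Choose $r$ so small that $f\neq0$ for $0<|z|\le r$ at
$p=0$, and that
\be
 |\partial_\zeta h-c_0|<|c_0|/4\quad\text{for }|z|\le r,\ |\zeta|\le3r
 \label{est}
\ee
for all small $g$ and $p$. Then $h$ is injective in $\zeta$. For small $g$ and $p$ and
each $|\zeta|\le3r$, Rouch\'e's theorem shows that $f+gh$ has exactly $n$ zeros in
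$|z|<r$, all of them in $|z|<r/2$.

Let $\mathcal U$ be the set of all $z$ with $|z|<r$ for which $f+gh=0$ has a solution
$\zeta=R(z)$ in the disk $\mathcal V=\{|\zeta|<r\}$. Then $R:\mathcal U\to\mathcal V$
is a proper holomorphic map of degree $n$, and the closure of $\mathcal U$ lies in
$\mathcal V$. The states are exactly the fixed points of
\be
 T(z)=\overline{R(z)} .
\ee
The Jacobian of $f(z)+gh(z,\bar z)$ at a fixed point is
$|g\,\partial_\zeta h|^2(|R'|^2-1)$. As $\partial_sG>0$, the signs of $J$ and of
$|R'|-1$ agree.

The components of $\mathcal U$ are simply connected. To see this, take a simple closed
curve in $\mathcal U$. On it, the holomorphic function $-f(z)/g-h(z,0)$ equals
$h(z,R)-h(z,0)$, so its modulus is below $\frac54|c_0|r$. The same bound then holds
inside the curve. On the circle $|\zeta|=2r$, Eq.~(\ref{est}) gives
$|h(z,\zeta)-h(z,0)|>\frac32|c_0|r$. By Rouch\'e's theorem $R$ extends holomorphically
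to the inside of the curve, and by the maximum principle $|R|<r$ there. The inside
therefore belongs to $\mathcal U$. The Riemann-Hurwitz formula now shows that $R$ has
at most $n-1$ critical points.

{\it Proof of (a).} Let $z_0$ be a fixed point with $|R'(z_0)|<1$. Consider the open
set of points whose iterates stay in $\mathcal U$ and converge to $z_0$, and let $B$ be
its component containing $z_0$. The map $T:B\to B$ is proper. If it had no critical
point, it would be a covering, and hence a local isometry of the hyperbolic metric of
$B$. This would imply $|R'(z_0)|=1$. So every attracting fixed point attracts a
critical point, and there are at most $n-1$ of them.

Replacing $h(z,\zeta)$ by $h(z,\zeta-Q(z))$ with a sufficiently small polynomial $Q$
preserves the construction and changes $R$ into $R+Q$. Take any finite set of fixed
points with $|R'|\le1$. Choose $Q=0$ and $Q'=-\tau R'$ at these points, with a small
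$\tau>0$. They all become attracting, so there are at most $n-1$ states with $J\le0$.

Next, any finite set of fixed points with $|R'|>1$ persists if $Q$ is a small
constant. By Sard's theorem we can choose this constant so that all fixed points are
nondegenerate. The left-hand side of the modified Eq.~(\ref{red}) winds $n$ times
around zero along $|z|=r$. The number of fixed points with $|R'|>1$ thus exceeds the
number of attracting ones by $n$, and is at most $2n-1$. Adding the two bounds
gives $3n-2$.

{\it Proof of (b).} We first show that a real $p$ can move the first $n$ Taylor
coefficients of $f$ in every direction of $\mathbb C^n$. Let $\hat u$ solve the linear
equation with $\hat u(x_-)=0$ and $\hat u'(x_-)=1$. To first order in $p$, the change
of $f$ is $2\int p\,u\hat u\,dx$. Writing $u\hat u=\sum_jY_j(x)z^j$, it suffices to
show that the functions $Y_j$ and $\bar Y_j$ with $j<n$ are linearly independent.

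Near $x_+$, where $W=0$, the product $Y=u\hat u$ obeys $\mathcal LY=EY'$ with the real
operator $\mathcal L=-\frac18\partial_x^3+U\partial_x+\frac12U'$. Hence
\[
 \mathcal LY_j=(E_0Y_j+Y_{j-1})',\qquad Y_{-1}=0 .
\]
Moreover, all $Y_j$ vanish at $x_+$. Applying $\mathcal L$ and integrating from $x_+$,
we see that any linear relation on this subinterval remains true under the substitution
\[
 Y_j\to E_0Y_j+Y_{j-1},\qquad \bar Y_j\to\bar E_0\bar Y_j+\bar Y_{j-1}.
\]
This substitution has two Jordan blocks, with eigenvalues $E_0\ne\bar E_0$. A
nontrivial space of relations would contain one of its eigenvectors, that is, the
relation $Y_0=0$ or its conjugate. This is impossible because $Y_0\propto u_0^2$.

Geyer \cite{Geye08} proved that for every $n\geq 2$ there is a polynomial $P$ of degree
$n$ for which $\bar\xi=P(\xi)$ has $3n-2$ solutions. All of them are nondegenerate,
and $P'=0$ at $n-1$ of them. Let $P_n$ be the leading coefficient of $P$, and let $f_n$
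be the coefficient of $z^n$ in $f$ at $p=0$. Choose a complex $\varrho\neq0$ with
\[
 f_n\varrho^n=-gc_0\bar\varrho\,P_n ,
\]
so that $|\varrho|\propto|g|^{1/(n-1)}$. The Taylor coefficients of
$-gc_0\bar\varrho\,P(z/\varrho)$ of order $j<n$ are $O(|\varrho|^{n-j})$. By the
implicit function theorem there is a small $p$ for which they coincide with those of
$f(z)+gh(z,0)$.

Now set $z=\varrho\xi$ and divide Eq.~(\ref{red}) by $gc_0\bar\varrho$. As $g\to0$ the
result tends to $\bar\xi-P(\xi)$, together with its first derivatives, uniformly on
bounded sets. All $3n-2$ solutions persist with their indices, and by (a) there are
no others. Theorem~\ref{th2} gives the instability. $\square$

The proof also provides a way to find all states of negative index near $E_0$: one
iterates $T$ from its at most $n-1$ critical points. Part (a) uses only the form of
Eq.~(\ref{red}) with $c_0\ne0$. It applies equally to any other nonlinear eigenvalue
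problem that can be reduced to this form.

For $n=2$ the result can be made more explicit. Suppose that two lattice parameters
smoothly parametrize the complex quantity $\Delta=(E_+-E_-)^2/4$, where $E_\pm$ are the
two linear resonances. Up to a nonvanishing factor, $f$ equals $(z-z_m)^2-\Delta$ with
$z_m=O(\Delta)$. Equation~(\ref{green}) gives $f\simeq-\omega z^2\int\psi_0\psi_1$ at
the exceptional point. With Eq.~(\ref{hexp}), Eq.~(\ref{red}) becomes
\be
 (z-z_m)^2=\Delta+g\,(a+bz+c\bar z+\dots),
\ee
where $b$ is a constant, the dots stand for terms $O(|z|^2+|\Delta|+|g|)$, and
\be
 a=\frac{\int\psi_0^3\bar\psi_0}{\int\psi_0\psi_1},\qquad
 c=\frac{\int\psi_0^3\bar\psi_1}{\int\psi_0\psi_1}.
\ee
We substitute $z=z_m+g(\xi+b/2)$ and $\Delta=\Delta_c+g^2w$, and choose
$\Delta_c=-ga+O(g^2)$ to cancel the terms independent of $\xi$ and $w$. This leaves
\be
 \xi^2-c\,\bar\xi=w+O(g).
\ee
The left-hand side maps its critical circle $|\xi|=|c|/2$ onto a deltoid. For small
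$g$ there are four states if $w$ lies inside the deltoid, and two if it lies outside.
This is the geometry found for $2\times2$ matrices in Ref.~\cite{Kwon25}, here with
its position and size determined for the full GPE.

The interaction thus displaces the degeneracy by $-ga$ and opens it into a region of
size $g^2|c|^2$ in which four states coexist. A sweep through $\Delta=0$ that is not
parallel to $a$ misses this region and passes it on opposite sides for the two signs
of $g$. This accounts qualitatively for the two types of crossing observed for
$g=\pm0.02$ in Ref.~\cite{Rape10}.

\section{Conclusions}

Every linear WS resonance of the absorbing-potential problem can be continued to any
interaction strength along a smooth curve of finite length. The resulting method is
guaranteed to reach a solution with probability one, for excited states and at
degeneracies as well. The index that orients these curves also counts the states and
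detects instability. At an exceptional point of order $n$ satisfying
Eq.~(\ref{nondeg}), the maximal number of weakly nonlinear states is exactly $3n-2$.

Several questions remain open. Theorem~\ref{th1} does not guarantee that all states are
found, or that a state stays in its initial well when $g$ is large. A positive index
does not imply stability. The deformation in Theorem~\ref{th3}(b) need not be periodic,
and we have not determined which lattices have exceptional points of order three or
higher. Finally, the efficiency of the method and the accuracy of Eq.~(\ref{gcr}) for
experimental parameters still have to be tested numerically.

\appendix

\section{Bounds on the resonance states}
\label{app-bounds}

We prove statements (i)--(iii). For a point of $Z$, put $\varphi=|s|^{1/2}u$ and
$\sigma={\rm sgn}\,g_*$. Then
\[
 (H+\sigma|\varphi|^2)\varphi=E\varphi,\qquad \intw|\varphi|^2\le|g_*| .
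\]
The letter $K$ denotes constants that depend only on $g_*$, the two intervals, and the
maxima of $|U|$ and $W$. Multiplying Eq.~(\ref{ivp}) by $\bar u$, integrating and
taking the imaginary part gives $0<\Gamma\le2\max W$.

For $\sigma=1$, the real part gives $\mu\ge\min U$. Evaluating
\be
 (|\varphi|^2)''=2|\varphi'|^2+4(U+\sigma|\varphi|^2-\mu)|\varphi|^2
 \label{rho}
\ee
at the maximum of $|\varphi|$ gives $|\varphi|^2\le\mu-\min U$. For $\sigma=-1$ we have
$\|\psi\|=1$ in the $L^2$ norm, so $\int|\psi|^4\le\max|\psi|^2\le\|\psi'\|$ and
\[
 \mu\ge\tfrac12\|\psi'\|^2-|g_*|\,\|\psi'\|+\min U .
\]
In both cases $\mu$ is bounded below, and an upper bound on $\mu$ implies a bound on
$\max|\varphi|$.

For $\mu\le\mu_M$, the function $u$ therefore solves a linear equation with uniformly
bounded coefficients and fixed initial data. It follows that $u$ is bounded in $C^2$,
that $\intw|u|^2$ is bounded away from zero, and that $s=O(g)$. By the Arzel\`a-Ascoli
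theorem, $Z\cap\{\mu\le\mu_M\}$ is a compact subset of $\Omega$. So (ii) follows
from (i).

For large $\mu$ we use the local energy
\[
 e(x)=\tfrac12|\varphi'|^2+\mu|\varphi|^2-\tfrac\sigma2|\varphi|^4 .
\]
If $\sigma=1$, then $|\varphi|^2\le3\mu/2$. For either sign we thus have
$e\ge\frac12|\varphi'|^2+\frac14\mu|\varphi|^2$, and hence
$|\varphi\varphi'|\le Ke/\sqrt\mu$. The differential equation gives
\[
 e'=2\re\big[(U-iW+i\Gamma/2)\,\varphi\bar\varphi'\big],
\]
so $|e'|\le Ke/\sqrt\mu$. For large $\mu$ this implies $e\ge e_0/2$ everywhere, where
$e_0=\max e$. Integrating Eq.~(\ref{rho}) over the window, we obtain
\begin{align*}
 \tfrac12(x_r-x_\ell)\,e_0&\le\intw e
 =\tfrac12\big[\re\bar\varphi\varphi'\big]_{x_\ell}^{x_r}\\
 &\quad+\intw\big(2\mu-U-\tfrac32\sigma|\varphi|^2\big)|\varphi|^2\\
 &\le K\big(e_0/\sqrt\mu+\mu\big).
\end{align*}
Thus $e_0\le K\mu$ and $|\varphi|^2\le K$, uniformly for large $\mu$.

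With $k=\sqrt{2\mu}$ we now have $|u''+k^2u|\le K|u|$. Variation of constants gives
\[
 D=-\frac{\sin kL}{k}+O(k^{-2}).
\]
At $\mu=\mu_M$ one has $|\sin kL|=1$, which contradicts $D=0$ for large $M$. This
proves (i).

Finally, set $s=0$ and replace $U-iW$ by $\theta(U-iW)$ with $0\le\theta\le1$. By the
same estimates, the zeros of $D$ with $\mu<\mu_M$ remain bounded and cannot cross the
line $\mu=\mu_M$. At $\theta=0$ they are $\pi^2j^2/2L^2$ with $j=1,\dots,M$. This
proves (iii).

\section{The problem on the whole line}
\label{app-line}

It is well known that the growth of the outgoing wave conflicts with the nonlinear
term \cite{Mois04,Mois05,Schl06}. We show that for $g>0$ and $\Gamma>0$ it excludes
global solutions. Suppose that $\psi\not\equiv0$ solves Eq.~(\ref{gpe}) on the whole
line, and that $m(x)=\int_x^\infty\rho$ is finite, where $\rho=|\psi|^2$. Then
\be
 \rho''=2|\psi'|^2+4(U+g\rho-\mu)\rho .
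 \label{rho2}
\ee
Let $\vartheta(y)=1-(y-x)^2$ on $[x-1,x+1]$. Following Keller and Osserman
\cite{Kell57}, we evaluate Eq.~(\ref{rho2}) at the maximum of $\vartheta^2\rho$, where
$\rho''/\rho\le28/\vartheta^2$. This gives $\rho(x)\le K|x|$ for $x\le-1$, with a
constant $K$ that may now depend on the solution. Hence $m(x)=O(x^2)$ as
$x\to-\infty$.

Next, multiply Eq.~(\ref{rho2}) by $\vartheta^2$ and integrate by parts:
\[
 \int\vartheta^2|\psi'|^2\le K\,[1+\max(-x,0)]\,[m(x-1)-m(x+1)] .
\]
In particular $\psi'$ is square integrable at $+\infty$. The current
$j=\im\bar\psi\psi'$ is then integrable there and obeys $j'=\Gamma\rho$, so
$j=-\Gamma m$. For $x\le-1$ the Cauchy-Schwarz inequality gives
\[
 \Gamma m(x+1)\le\int\vartheta|j|\le K\sqrt{|x|}\,[m(x-1)-m(x+1)] .
\]
Iterating this inequality, we find that $\ln m$ grows at least like a multiple of
$\sqrt{|x|}$. This contradicts $m=O(x^2)$.

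\end{document}
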